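# Brane Charges as the Obstruction to Picture-Changing

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine exactly when picture-changing fails to be invertible on the relative and semirelative BRST cohomology of the NSR string, in all pictures, at all ghost numbers and in an arbitrary superconformal background. We construct an inverse picture-changing operator which contains only ghosts and commutes with $b_0$. It exists at every step except the one from picture $-3/2$ to picture $-1/2$. There the obstruction is the cohomology of $G_0$ for open strings and of $G_0+i\bar G_0$ in the Ramond–Ramond sector. This gives the zero-momentum cohomology in all pictures, where the work of Berkovits and Zwiebach covered the canonical ones. We also show that the anticommutator of a left-moving and a right-moving supercharge is an obstruction class. In type IIB theory it contains the D5-brane five-form, whereas the open-string five-form is trivial in every picture.

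## 1. Introduction

Extended objects appear in supersymmetry algebras as $p$-form central charges [1]. Polyakov [2] proposed that the fivebrane charge can be seen in perturbative string theory, as an effect of the degeneration of picture-changing [3] at zero momentum. He observed that picture-raising annihilates $T_\alpha=\oint e^{-3\phi/2}\Sigma_\alpha$, and that

$$\{T_\alpha,T_\beta\}\supset\Gamma^{\mu_1\dots\mu_5}_{\alpha\beta}\oint e^{-3\phi}\psi_{\mu_1}\cdots\psi_{\mu_5}.\tag{1}$$

He related $T_\alpha$ to the supercharge by a singular "infinite momentum" limit. He also proposed to describe branes by "ghost number cohomologies", consisting of states of positive picture modulo those raised from lower non-negative pictures.

Such an effect cannot occur in absolute BRST cohomology, which is picture independent [4]. Indeed, Polyakov later noted that the five-form in (1) should be exact at zero momentum [5]. The question is different once states and gauge parameters must be annihilated by $b_0$ (relative cohomology) or by $b_0-\bar b_0$ (semirelative cohomology, which defines closed string states). The usual inverse $c\,\partial\xi\, e^{-2\phi}$ violates these conditions.

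The closest earlier results are those of Berkovits and Zwiebach [6]. They proved picture independence at nonzero momentum, using an inverse which divides by a component of the momentum. At zero momentum in flat space they treated the pictures $-1$, $-1/2$ and $-3/2$, and found that the Ramond–Ramond (RR) cohomology is picture dependent. They left the other pictures aside, and the full zero-momentum problem is recorded as open in [7]. Berkovits [8] found RR central charges in the flat-space superalgebra in the picture $(-3/2,-1/2)$.

In this paper we solve the problem in all pictures, without assuming flat space, a conserved momentum or unitarity. We then use the answer to give a precise form to the proposal of [2].

Several ingredients are known:

- The large Hilbert space is acyclic because of a homotopy $c\gamma^{-2}$ [9], and picture-changing can be viewed as a connecting homomorphism [10].
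- Bosonization amounts to inverting $\gamma$ [11]. Picture-changing operators attached to single modes appear in [12,13,14].
- The role of $\ker G_0/\operatorname{im}G_0$ in the infinite Ramond degeneracy was noticed for two-dimensional strings in [15].
- The interpretation of $G_0+i\bar G_0$ as a de Rham differential is Witten's [16].

What is new is a homotopy compatible with $b_0$, and the computation of the obstruction to its existence in a general background.

## 2. Central Charges and Picture-Changing

Let the matter space $M$ be a module over the $N=1$ superconformal algebra with $c=15$, with generators $L^{\rm mat}_m$, $G_r$ and fermion parity $(-1)^F$. For type II strings there is a second, anticommuting copy with its own parity. For heterotic strings there is instead a Virasoro algebra with $\bar c=26$. We assume only that $M$ is a sum of generalized eigenspaces of $L_0^{\rm mat}$ (and $\bar L_0^{\rm mat}$), with the real parts of the eigenvalues bounded below. Direct sums of such modules, for instance over momenta, are also allowed. States are finite linear combinations.

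With $\{b_m,c_k\}=\delta_{m+k,0}$ and $[\gamma_r,\beta_t]=\delta_{r+t,0}$, the chiral BRST charge is

$$\begin{aligned}Q={}&\sum c_{-m}L^{\rm mat}_m+\sum\gamma_{-r}G_r-\tfrac12\sum(m-k):\!c_{-m}c_{-k}b_{m+k}\!:\\&+\sum\left(\tfrac m2-r\right)c_{-m}:\!\beta_{m+r}\gamma_{-r}\!:-\sum\gamma_{-r}\gamma_{-t}b_{r+t}+{\rm const}\cdot c_0 ,\end{aligned}\tag{2}$$

and $L_0=\{Q,b_0\}$. For closed strings $Q$ denotes the sum of the left and right charges. We shall need

$$U_m=-\{Q,c_m\}=\sum_r\gamma_{m-r}\gamma_r+\sum_j j\,c_{m-j}c_j .\tag{3}$$

We bosonize as $\gamma=e^{\phi-\chi}$, $\beta=e^{\chi-\phi}\partial\chi$, $\xi=e^\chi$, $\eta=e^{-\chi}$, with the usual cocycles. The large space $\hat F_P$ of picture $P$ is the sum over $k\in\mathbb Z$ of the $\phi,\chi$ Fock spaces built on $e^{(P+k)\phi-k\chi}$. We use the following standard facts [3]. The operator $\eta_0$ commutes with $\beta,\gamma$ and anticommutes with $Q$, and $\{\eta_0,\xi_0\}=1$. The small space $F_P=\ker\eta_0\subset\hat F_P$ is the $\beta\gamma$ Fock space with vacuum $|P\rangle=e^{P\phi}$, where

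$$\gamma_r|P\rangle=0\quad(r>s),\qquad\beta_r|P\rangle=0\quad(r\ge-s),\qquad s=P+\tfrac12 .\tag{4}$$

The fields $c,\gamma,\eta$ have ghost number $1$, and $e^{P\phi}$ has ghost number $0$.

Let $C_P$ be the GSO-projected complex of left picture $P$. Its states obey $b_0=L_0=0$ for open strings, and $b_0-\bar b_0=L_0-\bar L_0=0$ for closed strings. The right picture $\bar P$ is suppressed. Define $\hat C_P$ in the same way, with $F_P$ replaced by $\hat F_P$ on the left only. Picture-changing is the map

$$X_0=\{Q,\xi_0\}:C_{P-1}\to C_P .$$

It preserves ghost number and commutes with its right-moving counterpart $\bar X_0$.

For a Ramond matter state $V$, write $|V\rangle=ce^{-\phi/2}V$. In the RR sector write $|V\rangle=c\bar c\,e^{-\phi/2-\bar\phi/2}V$. Since $G_0^2=L_0^{\rm mat}-\frac58$, we can define

$$\mathcal D=\begin{cases}\text{cohomology of }G_0\text{ on }\ker\left(L_0^{\rm mat}-\frac58\right)&\text{(open, R)},\\[2pt]\text{cohomology of }G_0+i\bar G_0\text{ on }\ker\left(L_0^{\rm mat}-\bar L_0^{\rm mat}\right)&\text{(closed, RR)}.\end{cases}\tag{5}$$

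Let $\mathcal D^n\subset\mathcal D$ consist of the classes $[V]$ for which $\gamma_0^{n-1}|V\rangle$ (open) or $\gamma_0^{n-2}|V\rangle$ (closed) has even total worldsheet fermion parity. It depends only on $n$ modulo $2$.

We prove four statements.

**1)** *For $P\ne-1/2$, the map $X_0:C_{P-1}\to C_P$ is a homotopy equivalence, with inverse*

$$Y_P=-\eta_0\,c_{2P+1}\,U_{2P+1}^{-1}.\tag{6}$$

*For closed strings $X_0$ is an isomorphism on cohomology also at $P=-1/2$, except possibly in the RR sector with $\bar P\ge-1/2$.*

The same holds with left and right exchanged. Hence the NS, NS–NS, NS–R, R–NS and heterotic cohomologies are picture independent. The R and RR cohomologies take at most two values. We call them $H_+$, when every picture number is at least $-1/2$, and $H_-$ otherwise. Since $X_0$ and $\bar X_0$ commute, these identifications are consistent, and picture-changing defines a single map $X:H_-\to H_+$.

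**2)** *In the R and RR sectors there is an exact sequence*

$$\cdots\longrightarrow H^n_-\xrightarrow{\ X\ }H^n_+\longrightarrow\mathcal D^n\xrightarrow{\ \delta\ }H^{n+1}_-\xrightarrow{\ X\ }H^{n+1}_+\longrightarrow\cdots\tag{7}$$

*In particular, picture-changing is invertible at all ghost numbers if and only if $\mathcal D=0$.*

**3)** *In flat ten-dimensional space, the zero-momentum cohomology of the open and type IIB strings in every picture is given by (19) and the table following (20).*

**4)** *Suppose the background has supercharges $q=\oint e^{-\phi/2}\Sigma$ and $\bar q=\oint e^{-\bar\phi/2}\bar\Sigma$. As in [8], define $\{q,\bar q\}$ by the action of $q$ on the ghost number one class representing $\bar q$. Then*

$$\{q,\bar q\}=0\ \text{ in }H^1_+,\qquad\{q,\bar q\}=\pm\,\delta[\Sigma\bar\Sigma]\ \text{ in }H^1_- .\tag{8}$$

### Inverting one mode of $\gamma$

Call an operator *locally nilpotent* if each state is killed by some power of it. If $\nu$ is locally nilpotent, then $1+\nu$ is invertible, since the geometric series terminates on each state.

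Let $a_k$ be the modes of $\partial\phi-\partial\chi$. This current is null, so the $a_k$ commute with each other. On $\hat F_P$,

$$\gamma(z)=\sum_r\gamma_rz^{\frac12-r}=S\,z^{-P}\exp\Big(\sum_{k>0}\frac{a_{-k}z^k}k\Big)\exp\Big(-\sum_{k>0}\frac{a_kz^{-k}}k\Big),\tag{9}$$

where $S$ is the invertible shift of the exponent by $\phi-\chi$.

Describe the Fock spaces by the oscillators of $\partial\phi-\partial\chi$ and of $\partial\phi+\partial\chi$. For $k>0$, $a_k$ lowers the number of oscillators of the second kind, and $a_{-k}$ preserves it. For $r>s$, every term of $\gamma_r$ contains some $a_k$ with $k>0$, so $\gamma_r$ is locally nilpotent. For the same reason $\gamma_s=S(1+\nu)$ with $\nu$ locally nilpotent. Thus $\gamma_s$ is invertible on $\hat F_P$.

The map $\eta_0$ identifies $\hat F_P/F_P$ with $F_{P-1}$, on which $\gamma_s$ is locally nilpotent by (4). So every state of $\hat F_P$ is sent into $F_P$ by a power of $\gamma_s$, and

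$$\hat F_P=F_P[\gamma_s^{-1}].\tag{10}$$

Now put $m=2s=2P+1$. Then

$$U_m=\gamma_s^2+2\sum_{r>s}\gamma_{m-r}\gamma_r+\sum_jj\,c_{m-j}c_j .\tag{11}$$

All the terms commute. Every term after the first is locally nilpotent, and all but finitely many of them kill a given state. Their sum is therefore locally nilpotent, and $U_m$ is invertible on the large space of picture $P$.

### Proof of 1)

On the large space, before imposing the $b_0$ and $L_0$ conditions, define

$$h=-c_mU_m^{-1}.\tag{12}$$

Since $U_m$ commutes with $Q$, we have $\{Q,h\}=1$. Since $c_m$ and $U_m$ have the same weight, $[L_0,h]=0$. Equation (3) gives $[b_0,U_m]=m\,c_m$ and $[c_m,U_m]=0$. For $m\neq0$ we also have $\{b_0,c_m\}=0$, and therefore

$$\{b_0,h\}=c_m[b_0,U_m^{-1}]=-m\,c_m^2\,U_m^{-2}=0 .\tag{13}$$

The operator $h$ is GSO even and contains no right-movers. So for $P\neq-1/2$ it acts on $\hat C_P$, for both open and closed strings. So do $\eta_0$ and $\xi_0$, apart from shifting the picture.

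Put $Y_P=\eta_0h$. Then $[Q,Y_P]=-\eta_0\{Q,h\}=-\eta_0$, which vanishes on $C_P$. Hence $Y_P:C_P\to C_{P-1}$ is a chain map. On $C_{P-1}$ and $C_P$ respectively,

$$\begin{aligned}Y_PX_0&=\eta_0(1-Qh)\xi_0+\eta_0h\xi_0Q=1+\{Q,\eta_0h\xi_0\},\\X_0Y_P&=\{Q,\xi_0\eta_0h\}=1-\{Q,\eta_0\xi_0h\}.\end{aligned}\tag{14}$$

Both homotopies have $\eta_0$ on the left, so they take values in the small complexes. This proves the first assertion.

Now take a closed string with $P=-1/2$. The operator $\theta=c_0+\bar c_0$ anticommutes with $b_0-\bar b_0$, and $\{Q,\theta\}=-(U_0+\bar U_0)$.

If $\bar P\le-1$, every $\bar\gamma_r$ with $r\ge0$ is an annihilation operator, so $\bar U_0$ is locally nilpotent. The same is true for the heterotic string, where $\bar U_0$ contains only $\bar c$. In these cases $U_0+\bar U_0$ is invertible, by the argument following (11). It commutes with $b_0$ and $\bar b_0$. Hence

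$$h=-\theta\,(U_0+\bar U_0)^{-1}$$

acts on $\hat C_{-1/2}$ with $\{Q,h\}=1$, and (14) applies again.

Finally, an NS picture $\bar P\ge0$ is connected to $\bar P=-1$ by the isomorphisms $\bar X_0$, which commute with $X_0$. This completes the proof of 1).

### Proof of 2)

Take $P=-1/2$, and for closed strings also $\bar P=-1/2$. The sequence

$$0\to C_{-1/2}\to\hat C_{-1/2}\xrightarrow{\ \eta_0\ }C_{-3/2}\to0\tag{15}$$

is exact, since $\xi_0\Psi$ is a preimage of $\Psi\in C_{-3/2}$. Its connecting map sends a closed $\Psi$ to $Q\xi_0\Psi=X_0\Psi$. So (7) will follow, with $\delta$ induced by $\eta_0$, once we show that $H^n(\hat C_{-1/2})=\mathcal D^n$. We impose the GSO projection at the end.

By (10), the states are Laurent polynomials in $\gamma_0$. For closed strings they are also polynomials in $\bar\gamma_0$ and $\theta$, and both $b_0$ and $\bar b_0$ act as $\partial_\theta$.

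Let $N$ and $\bar N$ be the levels of the nonzero ghost modes, so that $L_0=L_0^{\rm mat}-\frac58+N$. Let $\ell$ be the ghost number carried by these modes. By (2), $Q=Q_0+Q_1+Q_2$, where $Q_j$ raises $\ell$ by $j$, and

$$Q_0=\begin{cases}\gamma_0(G_0+g)&\text{(open)},\\ \theta L_0+\gamma_0(G_0+g)+\bar\gamma_0(\bar G_0+\bar g)-f\,\partial_\theta&\text{(closed)}.\end{cases}\tag{16}$$

Here $f=\gamma_0^2+\bar\gamma_0^2$ and

$$g=\sum_{k\ne0}\left(\tfrac k2\,c_{-k}\beta_k-2\gamma_{-k}b_k\right).$$

Using $\{c_{-k}\beta_k,\gamma_{-j}b_j\}=\delta_{jk}(\gamma_{-k}\beta_k-c_{-k}b_k)$, we find

$$g^2=\sum_{k>0}k\,(c_{-k}b_k+b_{-k}c_k-\gamma_{-k}\beta_k+\beta_{-k}\gamma_k)=N .\tag{17}$$

The operator $Q_0$ preserves $N$ and $\bar N$, and

$$\{Q_0,g\}=2N\gamma_0,\qquad\Big\{Q_0,\,-\theta-\frac{\bar\gamma_0\,\bar g}{2\bar N}\Big\}=f-\bar\gamma_0^2=\gamma_0^2\quad(\bar N>0).\tag{18}$$

Because $\gamma_0$ is invertible, $Q_0$ has no cohomology unless $N=\bar N=0$. In particular its cohomology lies at $\ell=0$.

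On each generalized eigenspace of $L_0$ the levels $N,\bar N$ are bounded, by our assumption on $M$. Since $|\ell|\le N+\bar N$, the filtration by $\ell$ is finite there. Its spectral sequence converges, and it degenerates because the first page lies at a single value of $\ell$. Thus the cohomology of $Q$ is the cohomology of $Q_0$ at $N=\bar N=0$. Under this isomorphism, a $Q$-closed state without nonzero ghost modes goes to its own $Q_0$-class.

For the open string, what remains is the differential $\gamma_0G_0$ on $\mathbb C[\gamma_0^{\pm1}]\otimes\ker(L_0^{\rm mat}-\frac58)$. Its cohomology at ghost number $n$ is $\gamma_0^{n-1}\mathcal D$, whose GSO-even part is $\mathcal D^n$.

For the closed string, put $M_0=\ker(L_0^{\rm mat}-\bar L_0^{\rm mat})$ and $D=\gamma_0G_0+\bar\gamma_0\bar G_0$. The states $fu+\theta v$, with $u,v$ independent of $\theta$, form a subcomplex. Since

$$Q_0(\theta u)=-fu-\theta Du,$$

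each of them has the form $\theta v'$ up to an exact term. If it is closed, then $fv'=0$, so $v'=0$. The subcomplex is therefore acyclic.

The quotient is $\big(\mathbb C[\gamma_0^{\pm1},\bar\gamma_0]/(f)\big)\otimes M_0$, with differential $D$. Since $\gamma_0$ is invertible, this ring is the direct sum of two copies of $\mathbb C[\gamma_0^{\pm1}]$, on which $\bar\gamma_0=\pm i\gamma_0$. On the corresponding summands,

$$D=\gamma_0(G_0\pm i\bar G_0).$$

Each of $(-1)^F$ and $(-1)^{\bar F}$ exchanges the two summands. So the GSO-invariant cohomology is the part of the first summand's cohomology which is even under their product. At ghost number $n$ this is $\mathcal D^n$, and 2) is proved.

In flat space with momentum $k\ne0$, choose $\bar k$ with $k\cdot\bar k=1$. Then $\{G_0,\bar k\cdot\psi_0\}$ is a nonzero constant, so $\mathcal D=0$, and we recover the theorem of [6]. This also explains the "infinite momentum frame" of [2]. The factor $\bar k\cdot\Gamma$ used there is the contracting homotopy of $G_0$. It must diverge as $k\to0$, because $\mathcal D\neq0$ at $k=0$.

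### Proof of 3)

By 1) and 2), it suffices to compute in the pictures $-1$ and $-1/2$. This part of the computation is elementary and overlaps with [6,12].

At $k=0$, the open complex in picture $-1$ is spanned by $\beta_{-1/2}$, $\psi^\mu_{-1/2}$ and $\gamma_{-1/2}$ acting on $ce^{-\phi}$. Lorentz invariance forces $Q=0$ on it. In picture $-1/2$ the complex is spanned by $\gamma_0^j|\Sigma\rangle$ with $j\ge0$, and again $Q=0$. Here $\mathcal D=\mathbf{16}\oplus\mathbf{16}'$, and $H^n_+\to\mathcal D^n$ is injective. So (7) gives $X=0$ and $H_-^{n+1}=\mathcal D^n/H_+^n$. The nonzero open-string groups are therefore

$$\begin{array}{ll}P\in\mathbb Z:&H^0=\mathbf 1,\quad H^1=\mathbf{10},\quad H^2=\mathbf 1;\\[2pt]P=-\frac12,\frac12,\dots:&H^1=H^3=\dots=\mathbf{16},\quad H^2=H^4=\dots=\mathbf{16}';\\[2pt]P=-\frac32,-\frac52,\dots:&H^1=H^{-1}=\dots=\mathbf{16}',\quad H^0=H^{-2}=\dots=\mathbf{16}.\end{array}\tag{19}$$

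For closed strings, $b_0$ acts on the semirelative complex, so we may restrict to $L_0=\bar L_0=0$. The states are then $w+\theta w'$, with $w,w'$ in the tensor product of two of the chiral complexes just described, and

$$Q=-(U_0+\bar U_0)\,\partial_\theta .\tag{20}$$

The cohomology is $\operatorname{coker}(U_0+\bar U_0)\oplus\theta\ker(U_0+\bar U_0)$. In picture $-1$, $U_0$ sends the $\beta_{-1/2}$ state to twice the $\gamma_{-1/2}$ state and kills the others. In picture $-1/2$ it is $\gamma_0^2$. This gives the first three rows of the table below.

In the RR sector, $\mathcal D$ is the space of all bispinors, that is, the exterior algebra $\Lambda$ of $\mathbb C^{10}$. For type IIB, $\mathcal D^n=\Lambda^{\rm odd}$ for even $n$, and $\mathcal D^n=\Lambda^{\rm ev}$ for odd $n$. The ring $\mathbb C[\gamma_0,\bar\gamma_0]/(f)$ injects into its localization at $\gamma_0$. So again $X=0$ and $H_-^{n+1}=\mathcal D^n/H^n_+$, which gives the last row.

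| Sector and pictures | $H^0$ | $H^1$ | $H^2$ | $H^3$ | $H^4$ | $H^5$ |
|---|---|---|---|---|---|---|
| NS–NS, all | $\mathbf 1$ | $\mathbf{10}\oplus\mathbf{10}$ | $(\mathbf{10}\otimes\mathbf{10})\oplus\mathbf 1$ | $(\mathbf{10}\otimes\mathbf{10})\oplus\mathbf 1$ | $\mathbf{10}\oplus\mathbf{10}$ | $\mathbf 1$ |
| R–NS or NS–R, all | $0$ | $\mathbf{16}$ | $(\mathbf{16}\otimes\mathbf{10})\oplus\mathbf{16}'$ | $(\mathbf{16}'\otimes\mathbf{10})\oplus\mathbf{16}$ | $\mathbf{16}'$ | $0$ |
| RR, $P,\bar P\ge-\frac12$ | $0$ | $0$ | $\mathbf{16}\otimes\mathbf{16}$ | $\Lambda^{\rm ev}$ | $\Lambda^{\rm odd}$ | $\Lambda^{\rm ev}$ |
| RR, all others | $\Lambda^{\rm ev}$ | $\Lambda^{\rm odd}$ | $\Lambda^{\rm ev}$ | $\mathbf{16}'\otimes\mathbf{16}'$ | $0$ | $0$ |

The third row continues with period two to the right, and the fourth to the left. All other groups vanish. In the four canonical RR pictures this agrees with the finite cohomology tabulated in [6], where ghost numbers are lower by two. This proves 3).

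These results settle the status of the operators of [2]:

- The state $ce^{-3\phi/2}\Sigma_\alpha$, which corresponds to $T_\alpha$, is a nonzero relative class in the kernel of picture-changing.
- By (19), any closed five-form state of the zero-momentum relative complex is exact within that complex, in every NS picture. This applies to the five-form of (1), and to any BRST-invariant completion in that complex of its picture $+1$ version.
- The ghost number cohomologies vanish in every background. By 1), $X_0$ is onto at every positive picture, even with the $b_0$ conditions imposed.

### Proof of 4)

Here $\Sigma(z)$ and $\bar\Sigma(\bar z)$ are holomorphic and antiholomorphic spin fields of weight $5/8$, whose charges are BRST invariant and act on the GSO-projected states. The charge $\bar q$ is represented by the closed state

$$\Psi=\bar c\,e^{-\bar\phi/2}\bar\Sigma$$

of picture $(0,-1/2)$. By 1), $\Psi$ determines a unique class in every NS–R picture.

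The charge $q$ contains neither $c$ nor $\eta,\xi$. It therefore preserves the semirelative conditions, anticommutes with $\eta_0$, and commutes with $X_0$ and $\bar X_0$. So it is enough to check (8) in one picture of each type.

The operator product of $e^{-\phi/2}\Sigma$ with $\Psi$ has no pole. Hence $q\Psi=0$ in picture $(-1/2,-1/2)$, which is the first equation in (8).

In picture $(-1,-1/2)$, the class of $\bar q$ is $\eta_0h\Psi$, with $h$ given by (12) for $m=1$. On the left-moving vacuum, the only terms of $U_1$ that act are $\gamma_{1/2}^2$ and $c_0c_1$. The factor $c_1$ in $h$ removes the latter. Thus

$$h\Psi=-c_1\gamma_{1/2}^{-2}\,\Psi=\pm\,c\,e^{-2\phi+2\chi}\,\Psi .$$

Since $e^{-\phi/2}(z)\,e^{-2\phi}(0)=z^{-1}e^{-5\phi/2}(0)+\dots$, we obtain

$$q\,h\Psi=\pm\,c\bar c\,e^{-5\phi/2+2\chi}e^{-\bar\phi/2}\,\Sigma\bar\Sigma=\pm\,\gamma_0^{-2}\,|\Sigma\bar\Sigma\rangle .\tag{21}$$

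This state is closed, because $Qh\Psi=\Psi$ and $q\Psi=0$. It has no nonzero ghost modes, so its class in $H^0(\hat C_{-1/2})=\mathcal D^0$ is $[\Sigma\bar\Sigma]$. Applying $\eta_0$ gives the second equation in (8). The overall sign depends on cocycle conventions.

### The five-form

Suppose that $L_0^{\rm mat}$ and $\bar L_0^{\rm mat}$ have spectrum in $[\frac58,\infty)$ in the RR sector. In picture $(-1/2,-1/2)$, the generalized null space of $L_0$ then contains only ghost zero modes, so $H^n_+=0$ for $n\le1$. By (7),

$$\delta:\mathcal D^0\xrightarrow{\ \simeq\ }H^1_- .\tag{22}$$

Thus every RR charge is an obstruction class. Moreover, the central charge in (8) is nonzero exactly when $\Sigma\bar\Sigma$ is not $(G_0+i\bar G_0)$-exact.

For flat type IIB at $k=0$, the 256 states $\Sigma_\alpha\bar\Sigma_\beta$ are independent in $\mathcal D^0$. Therefore

$$\{q_\alpha,\bar q_\beta\}=\Gamma^\mu_{\alpha\beta}Z_\mu+\Gamma^{\mu_1\mu_2\mu_3}_{\alpha\beta}Z_{\mu_1\mu_2\mu_3}+\Gamma^{\mu_1\dots\mu_5}_{\alpha\beta}Z^+_{\mu_1\dots\mu_5},\tag{23}$$

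with $Z^+$ self-dual. All three charges are nontrivial if $\min(P,\bar P)\le-3/2$, and all three vanish otherwise. For $(P,\bar P)=(-3/2,-1/2)$ this is the algebra of [8].

Finally we check that these charges are topological, as brane charges should be. Take the background $\mathbb R^{1,d-1}\times K$, where $K$ is any unitary superconformal theory of the appropriate central charge with discrete spectrum. Allow polynomial dependence on the noncompact coordinates $x^\mu$, as in [6,17]. The wave operator is locally nilpotent on polynomials, so our assumptions hold, and so does (22).

On $M_0$ we have

$$\{G_0+i\bar G_0,\;G_0-i\bar G_0\}=4\left(L_0^{\rm mat}-\tfrac58\right).$$

So only the generalized null space of the right side contributes to $\mathcal D$. It consists of polynomials in $x^\mu$ and in the anticommuting variables $dx^\mu=\psi_0^\mu+i\bar\psi_0^\mu$, tensored with the space $K_0$ of RR ground states of $K$. By unitarity the internal supercharges vanish on $K_0$. Hence $G_0+i\bar G_0$ is proportional to $dx^\mu\partial_\mu$, and the Poincaré lemma gives

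$$\mathcal D=K_0 .\tag{24}$$

For a torus, $K_0$ is its de Rham cohomology. For type IIB on $T^5$, equation (22) becomes

$$H^1_-=H^1(T^5)\oplus H^3(T^5)\oplus H^5(T^5).\tag{25}$$

These are the $5+10+1$ charges of wrapped D1-, D3- and D5-branes. The last is the five-form term of (23) along the torus.

For $d=10$, equation (24) gives $\mathcal D=\mathbb C$. Its image under $\delta$ is a single class at ghost number one in type IIA, and a single class at ghost number two in type IIB. This matches the zero-brane charge and the axion found by direct computation in [6].

## 3. Conclusion

In any NSR background, picture-changing on relative or semirelative cohomology can fail only between the pictures $-3/2$ and $-1/2$. The reason is that the homotopy (12) uses the mode $c_{2P+1}$, which conflicts with $b_0$ only when $2P+1=0$. The failure is measured by the exact sequence (7), whose third term depends on the matter theory alone.

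The idea of [2], that a five-form charge comes from the degeneration of picture-changing, holds in the RR sector in the form (8), (22) and (23). The charge obtained there is that of the D5-brane. The idea does not hold for the open-string five-form (1), and no five-form occurs in the flat zero-momentum NS–NS cohomology in any picture. In particular we do not obtain S-duality as a picture-changing transformation, since the NS5-brane charge is absent from these complexes.

Our cohomologies have complex coefficients, so they do not see charge quantization or torsion charges. For a torus, $\mathcal D$ is the complexified K-theory of the target, and the period two in ghost number matches Bott periodicity. Whether (7) has an integral refinement remains open.
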